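# Uniform Universal Generators for the λ-Calculus and Combinatory Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle Statman's problem of 1993, which asks whether one term can reduce to $C[P]$ for every closed term $P$, with the context $C$ fixed in advance. For the λ-calculus the answer is yes: we give an explicit term $M$ that β-reduces to $\mathsf KMP$ for every closed $P$. For combinatory logic the answer is no, even if only normal forms have to be generated, and even if finitely many further combinators are added to $\mathsf S$ and $\mathsf K$.

## 1 Introduction

Terms that produce all other terms are almost as old as the λ-calculus. Kleene [5] constructed an enumerator, a term whose values on the numerals run through the closed terms. Terms that carry out such an enumeration unprompted, in the course of their own reduction, later became a standard source of counterexamples, notably in Plotkin's proof that the λ-calculus is ω-incomplete [9].

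A term $M$ is a *universal generator* if every closed term is a subterm of some reduct of $M$ [1, Chapter 8]. One is easily obtained from an enumerator $E$ and a term $G$ satisfying
$$G\,\overline n\;\twoheadrightarrow\;\mathsf K\,(G\,\overline{n+1})\,(E\,\overline n).$$
Every closed term eventually appears as the last argument. Its surroundings are different each time, because they contain the counter that says what to produce next.

Statman asked whether this dependence can be removed. Call $M$ a *uniform universal generator* if there is a single context $C$ such that
$$M\twoheadrightarrow C[P]\qquad\text{for every closed term }P .$$
Whether such a term exists is Problem 54 in the list of open problems in rewriting of Dershowitz, Jouannaud and Klop [3]. The question can be read for β-reduction in the λ-calculus or for weak reduction in combinatory logic. In either reading, the generator has to count without bound, and yet be able to forget the count while leaving $P$ in place.

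In this paper we answer both readings, and the answers differ. In the λ-calculus there is a closed term $M$ with
$$M\twoheadrightarrow \mathsf KMP\qquad\text{for every closed term }P .$$
Its counters are different expansions of one normal form, so they can be reset by reducing under an abstraction. In combinatory logic there is a sequence of normal forms of which any given term produces only finitely many in any given context. The proof shows that a head reduction which can be reset to a fixed term creates only finitely many subterms, up to a suitable congruence.

**Synopsis.** Section 2 constructs the generator in the λ-calculus. Section 3 gives examples that mark the limits of the construction, including a classification of the possible positions of the hole. Section 4 proves that combinatory logic has no uniform universal generator. It first establishes two simulation lemmas for head reduction, and then decomposes a reduction along the path to the hole.

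### 1.1 Related Work

The closest earlier result is Statman's own, recorded with the problem in [3]: in combinatory logic, no uniform universal generator has a context of the form $N[\;]$. We know of no earlier result for general contexts. Theorem 4.11 removes the restriction on the context, while Theorem 2.5 shows that in the λ-calculus a context of exactly this form is possible.

Other differences between the reduction graphs of the two calculi are known, in particular from Klop's study of reduction cycles [6].

Several ingredients of our proofs are classical. Lemma 2.1 uses bracket abstraction [2, 4] and the usual stack evaluation of postfix expressions. Lemma 4.4 is the parallel moves argument [2, 10], with labels attached to the steps, and Corollary 4.5 includes a familiar case of standardisation. Following redexes by means of labels is an idea developed by Lévy [8], although our labels record congruence classes of arguments rather than histories. Lemma 4.6 is in the spirit of the genericity lemma [1]. The finite set of ground equations in Lemma 4.8 is the standard device from finitely presented algebras [7].

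The two main proofs are self-contained apart from the Church–Rosser theorem: convertible terms have a common reduct. This holds for β-reduction [1] and for left-linear, non-overlapping rewriting systems [10].

## 2 Generators with Erasable Counters

Numerals are unsuitable as counters, since two different numerals have no common reduct. Consider instead the terms
$$\lambda xr.\,\mathsf K\,r\,x,\qquad \lambda xr.\,\mathsf K\,r\,(fx),\qquad \lambda xr.\,\mathsf K\,r\,(f(fx)),\qquad\dots$$
All of them reduce to $\lambda xr.r$. When applied to arguments, however, each displays a different term before discarding it. Moreover, each is obtained from its predecessor by composing with $f$. Our counters are a branching version of these.

In this section $\twoheadrightarrow$ is β-reduction, $\mathsf K=\lambda xy.x$ and $\mathsf S=\lambda xyz.xz(yz)$. We first describe the terms to be displayed, then the counters, and finally the loop that drives them.

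### 2.1 Programs

Write $\langle A,B\rangle=\lambda z.zAB$, with $z$ fresh, and regard nested pairs as stacks. The following terms push $\mathsf S$, push $\mathsf K$, and replace the top two entries by their application:
$$f_1=\lambda s.\langle \mathsf S,s\rangle,\qquad f_2=\lambda s.\langle \mathsf K,s\rangle,\qquad f_3=\lambda s.\,s\,\bigl(\lambda bt.\,t\,(\lambda au.\langle ab,u\rangle)\bigr).$$
In particular, $f_3\langle B,\langle A,U\rangle\rangle\twoheadrightarrow\langle AB,U\rangle$. A *program* is a word $w=i_1\cdots i_n$ over $\{1,2,3\}$. It acts on a term $X$ by
$$X\cdot w=f_{i_n}(\cdots(f_{i_1}X)\cdots).$$

**Lemma 2.1.** *For every closed term $P$ there is a program $w$ with $(\mathsf K\cdot w)\,\mathsf K\twoheadrightarrow P$.*

*Proof.* Call a term a *combination* if it is built from $\mathsf S$, $\mathsf K$ and variables by application. For combinations, put $[x]x=\mathsf{SKK}$, put $[x]T=\mathsf KT$ if $x$ is not free in $T$, and otherwise put $[x](TU)=\mathsf S([x]T)([x]U)$. By induction, $[x]T\twoheadrightarrow\lambda x.T$. Hence every term is a reduct of a combination with the same free variables.

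Associate a program to each closed combination by $w_{\mathsf S}=1$, $w_{\mathsf K}=2$ and $w_{AB}=w_Aw_B3$. By induction on $A$, we have $U\cdot w_A\twoheadrightarrow\langle A,U\rangle$ for every $U$. Choose a closed combination $A$ with $A\twoheadrightarrow P$. Then
$$(\mathsf K\cdot w_A)\,\mathsf K\twoheadrightarrow\langle A,\mathsf K\rangle\,\mathsf K\twoheadrightarrow A\twoheadrightarrow P.\qquad\square$$

### 2.2 Counters

**Definition 2.2.** The *counters* are the closed terms $h_0=\lambda xr.r$ and $h_{n+1}=Wh_n$, where
$$W=\lambda hxr.\;\mathsf K\,\Bigl(h\,(f_1x)\,\bigl(h\,(f_2x)\,(h\,(f_3x)\,r)\bigr)\Bigr)\,(x\,\mathsf K).$$

The next two lemmas say that a counter can be erased, and that it can be read.

**Lemma 2.3.** *For every $n$ we have $h_n\twoheadrightarrow h_0$. In particular, $h_nXR\twoheadrightarrow R$ for all $X$ and $R$.*

*Proof.* This is trivial for $n=0$. If it holds for $n$, then
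$$Wh_n\twoheadrightarrow Wh_0\twoheadrightarrow\lambda xr.\,\mathsf K\,r\,(x\,\mathsf K)\twoheadrightarrow h_0.\qquad\square$$

**Lemma 2.4.** *For every program $w$ of length $n$ and all terms $X$ and $R$,*
$$h_{n+1}XR\twoheadrightarrow \mathsf K\,R\,\bigl((X\cdot w)\,\mathsf K\bigr).$$

*Proof.* We use induction on $n$. Unfolding $W$ gives $h_{n+1}XR\twoheadrightarrow\mathsf K\,Q\,(X\mathsf K)$, where
$$Q=h_n(f_1X)\bigl(h_n(f_2X)(h_n(f_3X)R)\bigr).$$
If $n=0$, it suffices to reduce $Q$ to $R$.

Otherwise write $w=iv$. Reduce $\mathsf KQ(X\mathsf K)$ to $Q$, and use Lemma 2.3 to remove the two calls of $h_n$ that do not involve $f_i$. This leaves $h_n(f_iX)R$. The inductive hypothesis applies to $v$, and $(f_iX)\cdot v=X\cdot w$. $\square$

### 2.3 Reductions

Put $V=\lambda vh.\,h\,\mathsf K\,(v\,v\,(Wh))$ and $F=VV$. Two β-steps give
$$Fh_n\twoheadrightarrow h_n\,\mathsf K\,(Fh_{n+1}).\tag{1}$$
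We can now assemble the generator.

**Theorem 2.5.** *The closed term $M=Fh_0$ satisfies $M\twoheadrightarrow\mathsf KMP$ for every closed term $P$. Thus $M$ is a uniform universal generator, with context $\mathsf KM[\;]$.*

*Proof.* By (1) and Lemma 2.3, we have $Fh_n\twoheadrightarrow Fh_{n+1}$ for all $n$. Given $P$, take $w$ as in Lemma 2.1, and let $n$ be its length. Then
$$\begin{aligned}
M&\twoheadrightarrow Fh_{n+1}\\
&\twoheadrightarrow h_{n+1}\,\mathsf K\,(Fh_{n+2})&&\text{by (1)}\\
&\twoheadrightarrow \mathsf K\,(Fh_{n+2})\,\bigl((\mathsf K\cdot w)\,\mathsf K\bigr)&&\text{by Lemma 2.4}\\
&\twoheadrightarrow \mathsf K\,(Fh_0)\,P&&\text{by Lemmas 2.3 and 2.1.}\qquad\square
\end{aligned}$$

## 3 Examples

The first two examples draw consequences from Theorem 2.5. The other two concern combinatory logic, where $\mathsf S$ and $\mathsf K$ are constants and the only reduction rules are
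$$\mathsf Kxy\to x,\qquad \mathsf Sxyz\to xz(yz).$$
They show where our construction fails there, and what a proof of non-existence has to allow for.

**Example 3.1** (Cycles). The λ-term $N=\mathsf KM$ satisfies $NP\twoheadrightarrow M\twoheadrightarrow NQ$ for all closed $P$ and $Q$. Thus the terms $NP$ all lie in one strongly connected component of the β-reduction graph.

**Example 3.2** (Positions of the hole). In the λ-calculus, a position can be the hole of the context of a uniform universal generator if and only if the path from the root to it enters the argument of some application.

Suppose it does, and split the path at such a step. Choose closed contexts $C_1$ and $C_2$ whose holes lie at the parts of the path before and after that step. Theorem 2.5 gives $C_1[M]\twoheadrightarrow C_1[\mathsf KM(C_2[P])]$ for all closed $P$.

Suppose it does not. By induction on the context, $C[P]$ reduces to $\lambda\vec x.\,PN_1\cdots N_m$ for all closed $P$, where $\vec x$ and the $N_i$ do not depend on $P$. Taking $P=\lambda y_1\dots y_m.\mathsf K$ and $P=\lambda y_1\dots y_m.\mathsf S$ gives two distinct normal forms. By the Church–Rosser theorem, no term reduces to both.

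**Example 3.3** (Counters as combinators). Add $W$ and $h_0$ to combinatory logic as constants, taking three and two arguments respectively, with the rules suggested by Definition 2.2. It is still true that $h_nXR\twoheadrightarrow R$. However, the terms $h_n=W(\cdots(Wh_0))$ are now distinct normal forms. The last line of the proof of Theorem 2.5 therefore fails, and the counter stays in the context.

**Example 3.4** (The hole as a counter). In combinatory logic, put
$$Z_0=\mathsf S,\qquad Z_{n+1}=\mathsf KZ_n .$$
Bracket abstraction [4] gives a term $A$ with $AXY\twoheadrightarrow XX(\mathsf KY)$ for all $X$ and $Y$. Then $AAZ_0\twoheadrightarrow AAZ_n$ for every $n$. So combinatory logic can generate infinitely many normal forms in a fixed context, by computing each one from the last. To obtain a negative result, we will seal $Z_n$ inside a term from which it cannot be recovered.

## 4 Finiteness and Non-Existence

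We now prove that combinatory logic has no uniform universal generator. The argument does not depend on the choice of basis, so we work in the following setting.

**Definition 4.1.** A *combinatory system* is a finite set of constants, each with an arity $k\ge1$ and one rule $\mathsf c\,x_1\cdots x_k\to r_{\mathsf c}$. Here $r_{\mathsf c}$ is built by application from the distinct variables $x_1,\dots,x_k$ and the constants. We require that the system contain $\mathsf S$ and $\mathsf K$ with their usual rules.

Fix such a system. A *weak step* contracts one redex, and $\twoheadrightarrow$ now denotes a finite sequence of weak steps. All terms and contexts are closed. This loses nothing, since variables can be replaced by $\mathsf K$ throughout a reduction. A context has at least one hole, and $C[P]$ is obtained by putting $P$ in every hole.

Every term has a unique form $\mathsf c\,t_1\cdots t_m$, with *head* $\mathsf c$ and *arguments* $t_i$. Each subterm occurrence is either a prefix $\mathsf c\,t_1\cdots t_j$ or lies within an argument. If $m$ is at least the arity $k$ of $\mathsf c$, then $\mathsf c\,t_1\cdots t_k$ is the *head redex*. Otherwise the term is *terminal*.

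Repeatedly contracting the head redex gives the *head reduction* of a term, and $T\twoheadrightarrow_hN$ means that $N$ occurs in the head reduction of $T$. A term *diverges* if its head reduction is infinite. If $T$ diverges, then the head reduction of $Tt_1\cdots t_m$ takes place entirely inside $T$.

### 4.1 Simulation

Put
$$\mathsf I=\mathsf{SKK},\qquad \omega=\mathsf{SII},\qquad \Omega=\omega\omega,\qquad D=\mathsf S(\mathsf K\omega)(\mathsf K\omega),\qquad P_n=\mathsf SDZ_n,$$
with $Z_n$ as in Example 3.4. Each $P_n$ is a normal form, and $Dt\twoheadrightarrow\Omega$ for every $t$. Applying $P_n$ to an argument thus leads to divergence before $Z_n$ is used, which suggests treating all the $P_n$ alike.

**Definition 4.2.** A *pruning step* replaces a subterm $\mathsf SDZ$, for any $Z$, by $\mathsf SD\mathsf K$. We write $T\rightsquigarrow U$ if a finite sequence of weak steps and pruning steps leads from $T$ to $U$. The equivalence relation generated by $\rightsquigarrow$ is written $\sim$, and $[T]$ is the *class* of $T$.

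Both kinds of step can be performed in any context, so $\sim$ is a congruence.

**Definition 4.3.** The *label* of a redex $\mathsf c\,a_1\cdots a_k$ is the special symbol $\dagger$ if $\mathsf c=\mathsf S$ and $a_1\sim D$. Otherwise it is the tuple $(\mathsf c,[a_1],\dots,[a_k])$. The *trace* $\operatorname{tr}(T)$ is the finite or infinite word of labels of the redexes contracted in the head reduction of $T$.

Two terms have *the same outcome* if both diverge, or if their head reductions end in terms with the same head and the same number of arguments.

A label depends only on the constant and the classes of its arguments. In particular, it does not depend on where the redex occurs.

**Lemma 4.4.** *Suppose that $U$ is obtained from $T$ by a weak step with label $\sigma$. Then:*

1. *$\operatorname{tr}(U)$ is obtained from $\operatorname{tr}(T)$ by deleting some occurrences of $\sigma$, possibly none;*
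2. *$T$ and $U$ have the same outcome;*
3. *if $U\twoheadrightarrow_hAB$, then $T\twoheadrightarrow_hA'B'$ for some $A'\twoheadrightarrow A$ and $B'\twoheadrightarrow B$.*

*Proof.* Write $T\Rightarrow U$ if $U$ is obtained by contracting a possibly empty set of pairwise disjoint marked redexes of $T$, all with label $\sigma$. There are two cases for such a pair.

(a) The head redex of $T$ is marked. Contracting it gives a term $T_1$ with $T_1\Rightarrow U$. The other marks are untouched, so there is one mark fewer.

(b) All marks lie within arguments. Then $T=\mathsf c\,t_1\cdots t_m$ and $U=\mathsf c\,u_1\cdots u_m$ with $t_i\Rightarrow u_i$. Either both terms are terminal, or both have head redexes. In the second case the labels agree, since $t_i\sim u_i$. Contracting both head redexes gives $T_1\Rightarrow U_1$, where we mark every copy of a marked redex. These copies are again pairwise disjoint.

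Case (a) cannot occur infinitely often in succession. Repeating these moves therefore runs through the whole of both head reductions. The reduction of $T$ differs from that of $U$ only by the extra steps of case (a), which have label $\sigma$. This proves the first two claims.

For the third, follow the moves until the right-hand term is $AB$, and then apply case (a) as long as possible. The resulting pair is in case (b), so its left-hand term is $A'B'$ with $A'\Rightarrow A$ and $B'\Rightarrow B$. $\square$

**Corollary 4.5.** *If $T\twoheadrightarrow AB$, then $T\twoheadrightarrow_hA'B'$ for some $A'\twoheadrightarrow A$ and $B'\twoheadrightarrow B$. Moreover, $\Omega$ and all terms $Dt$ diverge.*

*Proof.* The first claim follows from Lemma 4.4(3), by induction on the length of the reduction.

One head step takes $\Omega$ to $\mathsf I\omega(\mathsf I\omega)$, which reduces back to $\Omega$. If $\operatorname{tr}(\Omega)$ were finite, Lemma 4.4(1) would make it shorter than itself. So $\Omega$ diverges, and $Dt$ diverges by Lemma 4.4(2). $\square$

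**Lemma 4.6.** *If $U$ is obtained from $T$ by a pruning step, then $T$ and $U$ have the same trace and the same outcome.*

*Proof.* Now write $T\Rightarrow U$ if $U$ is obtained by pruning a set of pairwise disjoint marked subterms. If all marks lie within arguments, we argue as in case (b) above. Otherwise a prefix is marked, so
$$T=\mathsf SDZ\,t_1\cdots t_m,\qquad U=\mathsf SD\mathsf K\,u_1\cdots u_m,\qquad t_i\Rightarrow u_i .$$
If $m=0$, both terms are terminal, with head $\mathsf S$ and two arguments. If $m\ge1$, both make a head step with label $\dagger$, reaching
$$Dt_1(Zt_1)\,t_2\cdots t_m\qquad\text{and}\qquad Du_1(\mathsf Ku_1)\,u_2\cdots u_m .$$
By Corollary 4.5 both of these diverge, and their traces are $\operatorname{tr}(Dt_1)$ and $\operatorname{tr}(Du_1)$. Note that $Dt_1\Rightarrow Du_1$.

Thus, for every related pair, either both traces are empty, or they start with the same label and continue as the traces of another related pair. By induction they agree at every position. If they are finite, the case of a marked prefix with $m\ge1$ never arises, and the final terms have the same head and number of arguments. $\square$

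It follows that any two terms in the same class have the same outcome. In particular,
$$Z_m\not\sim Z_n\qquad\text{whenever }m>n.\tag{2}$$
Indeed, when applied to $n$ copies of $\mathsf K$, the term $Z_n$ head-reduces to $\mathsf S$, whereas $Z_m$ head-reduces to the terminal term $\mathsf KZ_{m-n-1}$.

### 4.2 Decomposition

We will follow a reduction $M\twoheadrightarrow C[P_n]$ down the path to a hole, one application at a time. After the first application, the single starting term $M$ has been replaced by a possibly infinite set of terms. The following finiteness property survives each stage.

**Definition 4.7.** A set $\mathcal L$ of terms is *thin* if the subterms of its members lie in finitely many classes.

For a word $w$ and a set $\Theta$ of labels, let $w\setminus\Theta$ be the result of deleting every letter in $\Theta$ from $w$.

**Lemma 4.8.** *Let $\mathcal L$ be thin and let $G$ be a term. There is a finite set $\Theta$ of labels such that, whenever*
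$$T\in\mathcal L\qquad\text{and}\qquad T\twoheadrightarrow_hN\rightsquigarrow G,$$
*every step of the head reduction from $T$ to $N$ has its label in $\Theta$.*

*Proof.* Let $\mathcal X$ be the finite set of classes of subterms of members of $\mathcal L\cup\{G\}$. Choose a representative $g_X$ of each $X\in\mathcal X$. There are finitely many true equations of the forms
$$\mathsf c\sim g_X\qquad\text{and}\qquad g_Xg_Y\sim g_{X'},$$
with $\mathsf c$ a constant and $X,Y,X'\in\mathcal X$. For each of them fix a witnessing chain of weak and pruning steps, taken forwards or backwards. Let $\Theta_0$ be the finite set of labels of the weak steps in these chains.

By structural induction, every subterm $U$ of a member of $\mathcal L\cup\{G\}$ is connected to $g_{[U]}$ by a chain whose weak steps have labels in $\Theta_0$. For a constant this is one of the chosen chains. For $U=U_1U_2$, we connect $U$ to $g_{[U_1]}g_{[U_2]}$ and then use a chosen chain. Put $w=\operatorname{tr}(G)\setminus\Theta_0$. Lemmas 4.4 and 4.6 give
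$$\operatorname{tr}(T)\setminus\Theta_0=w\qquad\text{for all }T\in\mathcal L\text{ with }T\sim G.\tag{3}$$

If $\Theta_0$ has the required property, we are done. Otherwise, fix one sequence
$$T_0\twoheadrightarrow_hN_0\rightsquigarrow G,\qquad T_0\in\mathcal L,$$
whose first part uses a label outside $\Theta_0$. Let $\Theta$ consist of $\Theta_0$ and the labels of all weak steps in this sequence. We claim that every letter of $w$ lies in $\Theta$.

The labels outside $\Theta_0$ in $T_0\twoheadrightarrow_hN_0$ form a nonempty finite word $u$ over $\Theta$. By (3),
$$w=uw',\qquad\text{where }w'=\operatorname{tr}(N_0)\setminus\Theta_0 .$$
On the other hand, Lemmas 4.4 and 4.6, applied to $N_0\rightsquigarrow G$, show that $w$ is obtained from $w'$ by deleting some letters in $\Theta$.

Suppose that $w$ has a letter outside $\Theta$, and let $i$ be the position of the first one. The first such letter of $w'$ is then at position $i-|u|$. Deleting letters in $\Theta$ neither removes this letter nor moves it to the right. Hence $i\le i-|u|$, a contradiction.

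This proves the claim. By (3), the entire trace of every $T\in\mathcal L$ with $T\sim G$ is a word over $\Theta$. $\square$

**Lemma 4.9.** *Let $\mathcal L$ be thin and let $G$ be a term. Then the following set is thin:*
$$\mathcal L_G=\{N\mid T\twoheadrightarrow_hN\rightsquigarrow G\text{ for some }T\in\mathcal L\}.$$

*Proof.* Take $\Theta$ as in Lemma 4.8. Let $\mathcal X$ consist of

- the classes of all subterms of members of $\mathcal L$;
- the class of $\Omega$;
- the class of $s[a_1/x_1,\dots,a_k/x_k]$, for each label $(\mathsf c,[a_1],\dots,[a_k])$ in $\Theta$ and each subterm $s$ of $r_{\mathsf c}$.

The last classes do not depend on the representatives $a_i$, because $\sim$ is a congruence. So $\mathcal X$ is finite, and so is
$$\mathcal Y=\mathcal X\cup\{[be]\mid [b],[e]\in\mathcal X\}.$$

It suffices to prove the following statement: if all subterms of $T$ have their classes in $\mathcal X$, and $T\twoheadrightarrow_hN$ using only labels in $\Theta$, then all subterms of $N$ have their classes in $\mathcal Y$. We use induction on the number of steps, for all such $T$ at once. There is nothing to prove for zero steps.

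Suppose the first step has a label other than $\dagger$, and leads to $T_1$. Each subterm of $T_1$ is a subterm of an argument of $T$, or an instance of a subterm of $r_{\mathsf c}$ as listed above, or the result of performing the step in a prefix of $T$. In every case its class lies in $\mathcal X$. The inductive hypothesis therefore applies to $T_1$.

Suppose the first step has label $\dagger$. It has the form
$$T=\mathsf S\,a\,b\,e\,t_1\cdots t_m\;\to\;a\,e\,(b\,e)\,t_1\cdots t_m,\qquad a\sim D .$$
Then $ae\sim De\sim\Omega$, so $ae$ diverges. All remaining steps take place inside it, and hence
$$N=N_1(be)\,t_1\cdots t_m\qquad\text{with}\qquad ae\twoheadrightarrow_hN_1 .$$
All subterms of $ae$ have their classes in $\mathcal X$, so the inductive hypothesis covers the subterms of $N_1$. The class of $be$ lies in $\mathcal Y$. The subterms of $b$, $e$ and the $t_i$ are subterms of $T$. Finally, each prefix $N_1(be)\,t_1\cdots t_j$ is in the class of the prefix $\mathsf Sabe\,t_1\cdots t_j$ of $T$. This accounts for every subterm of $N$. $\square$

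**Lemma 4.10.** *Let $\mathcal L$ be thin and let $C$ be a context. The terms $Z$ such that $T\twoheadrightarrow C[\mathsf SDZ]$ for some $T\in\mathcal L$ lie in finitely many classes.*

*Proof.* We use induction on $C$, for all thin sets at once. Put $G=C[\mathsf SD\mathsf K]$, so that $C[\mathsf SDZ]\rightsquigarrow G$ for every $Z$. Let $\mathcal L'$ be the set of subterms of members of $\mathcal L_G$. By Lemma 4.9 it is thin.

Suppose that $T\in\mathcal L$ and $T\twoheadrightarrow C[\mathsf SDZ]$. The latter term is an application $AB$. By Corollary 4.5, we have $T\twoheadrightarrow_hA'B'$ with $A'\twoheadrightarrow A$ and $B'\twoheadrightarrow B$. Since $A'B'\rightsquigarrow G$, both $A'$ and $B'$ belong to $\mathcal L'$.

If $C$ is just a hole, then $B=Z$. Hence $Z\sim B'$ lies in one of the finitely many classes that meet $\mathcal L'$.

Otherwise $C=C_1C_2$. Fix a side $C_i$ that contains a hole. One of $A'$ and $B'$ reduces to $C_i[\mathsf SDZ]$, so the inductive hypothesis for $\mathcal L'$ and $C_i$ gives the result. $\square$

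**Theorem 4.11.** *In every combinatory system, for every term $M$ and context $C$, there are only finitely many $n$ such that $M\twoheadrightarrow C[P]$ for some $P$ convertible to the normal form $P_n$. In particular, combinatory logic has no uniform universal generator.*

*Proof.* By the Church–Rosser theorem, a term convertible to $P_n$ reduces to it. So for each such $n$ we have $M\twoheadrightarrow C[\mathsf SDZ_n]$. The set $\{M\}$ is thin, and Lemma 4.10 confines the corresponding $Z_n$ to finitely many classes. By (2), each class contains at most one of them. $\square$

## 5 Conclusions and Future Work

Theorems 2.5 and 4.11 settle Statman's problem in both of its readings. The λ-calculus has a uniform universal generator whose hole is an immediate argument of the root. In combinatory logic, even finitely many terms and contexts together miss all but finitely many of the normal forms $P_n$. As Example 3.3 shows, the step that does not transfer is the resetting of a counter by reduction under an abstraction.

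Example 3.4 leaves open which sets of terms can be generated in a fixed context in combinatory logic. Our excluded family relies on the divergence of $\Omega$, so the simply typable normal forms are a natural next case. We also leave open the problem for the λI-calculus, where counters cannot discard their arguments.

Finally, our proof uses the fact that every term has at most one head redex. It would be interesting to find an analogue of Lemma 4.9 for arbitrary orthogonal rewriting systems.
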